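# Selecting Rank-Revealing Rows in Almost Input-Sparsity Time via Leverage Scores

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $A\in\mathbb R^{m\times d}$. Strong rank-revealing QR factorizations, interpolative decompositions and barycentric spanners all rest on one task: select exactly $k$ rows of $A$ so that no exchange of a row increases their volume by more than a factor $f$. Every row is then fitted by the selected ones with coefficients at most $f$. Sampling *more* than $d$ rows became a near-linear-time operation more than a decade ago, but for $k=d$ the known algorithms for this task still need order $md^2$ operations.

We reduce the task to a small number of leverage score computations. For a parameter $L$, we obtain $f=(C\log d)^L$ in time $\tilde O(k^{1/L}(\mathrm{nnz}(A)+d^\omega))$. In particular, $f=d^{o(1)}$ is achievable in time $d^{o(1)}\,\tilde O(\mathrm{nnz}(A)+d^\omega)$. The guarantee also covers multiple exchanges: replacing any $j$ of the selected rows increases the volume by at most $f^j$. For $k=d$ there is a deterministic version that runs in almost matrix multiplication time. The main tool is a Hadamard-type inequality that bounds every possible exchange by leverage scores taken at $O(\log d)$ scales.

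## 1 Introduction

Many matrix algorithms summarize a data matrix by a few of its own rows. Magdon-Ismail (2010) asked whether such rows can be found in less than the $O(md^2)$ time of the SVD, and gave the first positive answer for sampling by leverage scores. After the work of Drineas *et al.* (2012), Clarkson and Woodruff (2013), Nelson and Nguyen (2013) and Cohen *et al.* (2015), a spectral approximation by $O(d\log d)$ rescaled rows can be found in time $\tilde O(\mathrm{nnz}(A)+d^\omega)$.

Interpolation and pivoting need a more rigid summary: exactly $k$ rows, in terms of which all the others have small coefficients. The classical way to obtain them is to exchange one row at a time while this increases the volume by a factor $f$. This procedure underlies the semi-optimal bases of Knuth (1985), the strong rank-revealing QR factorization of Gu and Eisenstat (1996), the barycentric spanners of Awerbuch and Kleinberg (2008), and the maxvol algorithm of Goreinov *et al.* (2010). It takes $\tilde O(mdk)$ time, because there can be $\tilde O(k)$ steps and each changes the whole coefficient matrix.

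Several refinements are known.

- Random projections reduce $d$ to $\tilde O(k)$, but leave a term $mk^2$ (Liberty *et al.*, 2007; Grigori and Xue, 2025).
- Volume sampling and related pivoting rules avoid exchanges. They control a norm of the coefficient matrix, which gives only polynomial bounds on its entries (Avron and Boutsidis, 2013; Damle, 2026).
- Demmel *et al.* (2007) reveal the rank in matrix multiplication time, but use random linear combinations in place of actual rows.

To our knowledge, no algorithm polynomially faster than $md^2$ was known for $k=d$ and $f=d^{o(1)}$.

We give such an algorithm. Its cost is within a factor $d^{o(1)}$, and logarithms, of the cost of approximating the leverage scores once. The price is that $f$ is polylogarithmic or subpolynomial, while the classical procedure reaches any constant $f>1$. We do not obtain a speedup for constant $f$.

### 1.1 Basic Notation

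Throughout, $m\ge d\ge2$, and $A$ has nonzero rows $a_1^T,\dots,a_m^T$. Hence $m\le \mathrm{nnz}(A)$, the number of nonzero entries. For $S\subseteq[m]$, the matrix $A_S$ consists of the rows in $S$, and $\mathrm{vol}(S)=\det(A_SA_S^T)^{1/2}$. We write $X_{IJ}$ for a submatrix, $S^c$ for a complement, $\triangle$ for symmetric difference, and $\mathrm I_S$ for the diagonal indicator matrix of $S$. An empty determinant equals $1$. The norm $\|\cdot\|$ is the spectral norm, $\|\cdot\|_{\max}$ is the largest absolute entry, $\log$ has base 2, and $c,C$ are absolute constants.

We count exact operations on real numbers, including square roots, comparisons and the generation of uniform or Gaussian variables. Fix $\omega\in(2,3]$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations; any $\omega>9/4$ will do (OpenAI, 2026). The failure probability is $\delta\le\frac12$, and $\tilde O$ hides a fixed power of $\log(m/\delta)$. "With high probability" means with failure probability at most $(\delta/m)^c$, for a constant $c$ of our choice.

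**Stable Sets of Rows.** A set $S$ with $\mathrm{vol}(S)>0$ is *$f$-stable* if
$$\mathrm{vol}(S')\le f^{|S'\setminus S|}\,\mathrm{vol}(S)\qquad\text{whenever }|S'|=|S|.$$
For any $S$ of positive volume, define
$$\Omega=(A_SA_S^T)^{-1},\qquad T=A_{S^c}A_S^T\Omega,\qquad E=A_{S^c}-TA_S,\qquad \Gamma=EE^T .$$
Thus $T$ holds the least squares coefficients of the other rows, and $E$ holds their residuals. Exchanging $j\in S$ for $i\notin S$ multiplies the squared volume by $T_{ij}^2+\Omega_{jj}\Gamma_{ii}$ (Lemma 8). An $f$-stable set therefore satisfies
$$T_{ij}^2+\Omega_{jj}\Gamma_{ii}\le f^2\qquad\text{for all }i\notin S,\ j\in S. \tag{1}$$
This is the stopping condition of Gu and Eisenstat (1996), applied to $A^T$.

### 1.2 Statement of Results

In the following, $L$ is an integer with $1\le L\le\lceil\log m\rceil$.

**Theorem 1** (Fast Row Selection)**.** *For any $1\le k\le\mathrm{rank}(A)$, there is an algorithm that, with probability at least $1-\delta$, finds an $f$-stable set of exactly $k$ rows, where*
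$$f=(C\log d)^L,\qquad\text{in time}\qquad \tilde O\big(k^{1/L}(\mathrm{nnz}(A)+d^\omega)\big).$$

**Remarks.** A large constant $L$ gives polylogarithmic $f$ with an arbitrarily small polynomial overhead. The choice $L=\lceil\sqrt{\log d}\rceil$ makes both $f$ and the overhead $d^{o(1)}$. The coefficients are available in the factored form $T=A_{S^c}(A_S^T\Omega)$. Writing them out takes $O(md^{\omega-1})$ more operations.

**Theorem 2** (Deterministic Selection of a Basis)**.** *If $\mathrm{rank}(A)=d$, a $(C\log d)^L$-stable set of $d$ rows can be found deterministically in time $\tilde O(md^{\omega-1+1/L})$. A set of $d$ rows with $\|AA_S^{-1}\|_{\max}\le C\log d$ can be found deterministically in time $\tilde O(md^{(\omega+1)/2})$.*

The following applications are proved in Section 7.

**Corollary 3** (Strong Rank-Revealing QR)**.** *Let $q=\sqrt{1+f^2k(m-k)}$. The rows found in Theorem 1 satisfy $\|T\|_{\max}\le f$ and*
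$$\sigma_i(A_S)\ge\sigma_i(A)/q\quad(i\le k),\qquad \sigma_j(E)\le q\,\sigma_{k+j}(A)\quad(j\le d-k).$$
*When $k=\mathrm{rank}(A)$, every row of $A$ is an exact combination of the selected rows with coefficients in $[-f,f]$.*

**Corollary 4** (Small $k$)**.** *With probability at least $1-\delta$, an $f$-stable set of $k$ rows with $f=(C\log(k\log\frac m\delta))^L$ can be found in time $\tilde O(md+k^{1/L}(mk+k^\omega))$.*

**Corollary 5** (Rank-Revealing Elimination)**.** *Let $\beta>0$ and $f=(C\log d)^L$. With probability at least $1-\delta$ in time $\tilde O(d^{1/L}(\mathrm{nnz}(A)+d^\omega))$, or deterministically in time $\tilde O(md^{\omega-1+1/L})$, one can find an invertible, possibly empty, submatrix $A_{IJ}$ such that all entries of*
$$A_{I^cJ}A_{IJ}^{-1},\qquad A_{IJ}^{-1}A_{IJ^c},\qquad \beta A_{IJ}^{-1},\qquad \beta^{-1}\big(A_{I^cJ^c}-A_{I^cJ}A_{IJ}^{-1}A_{IJ^c}\big)$$
*lie in $[-f,f]$.*

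#### 1.2.1 Exchanging Many Rows at Once

Charge a penalty $\theta$ for every row that enters or leaves $S$. The *gain* of an exchange is the logarithm of its squared volume ratio after this penalty. Our main subroutine takes a target $\gamma\ge1$ and runs in time $\tilde O(\mathrm{nnz}(A)+d^\omega)$. It either finds an exchange of gain $\gamma$, or shows that no exchange gains more than $O(\gamma)$ under the larger penalty $O(\theta\log d)$.

The second outcome applies to exchanges of all sizes, so it bounds the total gain of everything we do afterwards. We can then lower $\gamma$ by a factor of about $k^{1/L}$ and need only about $k^{1/L}$ further calls. After $L$ such stages, $\gamma=1$.

The subroutine builds on three earlier ideas.

- Matoušek *et al.* (2020) showed that a factorization norm approximates the largest normalized subdeterminant of a matrix within a logarithmic factor. Our $\log d$ has the same origin. We need a version that measures additive gain and runs in near-linear time.
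- We analyze a reweighting iteration by telescoping, as Cohen *et al.* (2019) did for the John ellipsoid.
- We round with a deterministic form of the elimination-based determinantal sampler of Poulson (2020).

### 1.3 Paper Outline

Section 2 collects probabilistic tools, and Section 3 proves the determinant lemmas. Section 4 turns sampling weights into an exchange, and Section 5 constructs the weights. Section 6 restores the cardinality $k$ and proves Theorems 1 and 2. Section 7 gives the applications.

## 2 Probabilistic Tools

**Theorem 6** (Non-commutative Bernstein; Tropp, 2012)**.** *Let $X_i$ be independent, symmetric, mean-zero $d\times d$ matrices with $\|X_i\|\le R$ and $\|\sum_i\mathbb EX_i^2\|\le v$. Then*
$$\mathbb P\Big[\big\|\sum_iX_i\big\|\ge t\Big]\le 2d\,e^{-t^2/(2v+2Rt/3)}.$$

We use it as follows. Let $\rho=100\ln(20d)$, and let $b_i\in\mathbb R^d$ satisfy $\sum_ib_ib_i^T\preceq \mathrm I$. Choose probabilities $\pi_i\in(0,1]$ with $\pi_i\ge\min\{1,\rho\|b_i\|^2\}$. Independently, let $\xi_i=1/\pi_i$ with probability $\pi_i$, and $\xi_i=0$ otherwise. Then $X=\sum_i(\xi_i-1)b_ib_i^T$ satisfies
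$$\mathbb P[\|X\|>\tfrac12]\le\tfrac1{10},\qquad \mathbb E\|X\|_F^2=\mathbb E(\mathrm{tr}X)^2\le\rho^{-1}\sum_i\|b_i\|^2. \tag{2}$$
The first bound is Theorem 6 with $R=v=1/\rho$. Both expectations equal $\sum_i(1/\pi_i-1)\|b_i\|^4$.

We also need relative approximations to leverage scores and to their complements. The method is standard.

**Lemma 7.** *Let $B\in\mathbb R^{n\times d}$ with $m\le n\le2m$, and let $H$ be the orthogonal projector onto its range. Let each $s_i$ be either $H_{ii}$ or $1-H_{ii}$. In time $\tilde O(\mathrm{nnz}(B)+n+d^\omega)$ one can compute numbers $\tilde s_i\le1$ that, with high probability, satisfy $s_i\le\tilde s_i\le2s_i+1/m$ for all $i$.*

*Proof.* The sparse embedding of Nelson and Nguyen (2013) gives, within this time and with high probability, a matrix $\tilde G$ with $\frac12B^TB\preceq\tilde G\preceq\frac32B^TB$. Its pseudo-inverse can be computed in time $O(d^\omega)$ (Ibarra *et al.*, 1982).

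The matrix $B\tilde G^+B^T$ has eigenvalues in $[\frac23,2]$ on the range of $B$, and vanishes on the orthogonal complement. So for some $t=O(\log m)$, the matrix $H'=\mathrm I-(\mathrm I-\frac12B\tilde G^+B^T)^t$ satisfies $\|H'-H\|\le\eta:=1/(7m)$.

Now $H_{ii}=\|He_i\|^2$ and $1-H_{ii}=\|(\mathrm I-H)e_i\|^2$. Replacing $H$ by $H'$ changes these squared norms by at most $3\eta$. Multiplying $H'$ by $O(\log\frac m\delta)$ Gaussian vectors estimates all the new squared norms within $1\pm0.1$, by the Johnson–Lindenstrauss lemma. Divide each estimate by $0.9$, add $3\eta$, and truncate at $1$. ∎

## 3 Determinant Lemmas

At first we allow exchanges that change the number of rows. Fix $S$ of positive volume and a parameter $\alpha>0$. For $\theta\ge1$, define
$$w(S')=\alpha^{-|S'|}\mathrm{vol}(S')^2,\qquad g_\theta(S,S')=\ln\frac{w(S')}{w(S)}-|S\triangle S'|\ln\theta .$$
The gain $g_\theta$ does not depend on $\alpha$ when $|S'|=|S|$. Listing the indices in $S$ first, put
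$$N=\begin{bmatrix}\alpha\Omega&-T^T\\ T&\Gamma/\alpha\end{bmatrix}\in\mathbb R^{m\times m}.$$
Call a real matrix $M$ *accretive* if $M+M^T\succeq0$. The next lemma is Tucker's identity for principal pivots (see Tsatsomeros, 2000).

**Lemma 8.** *The matrix $N$ is accretive, has rank at most $2d$, and satisfies $\det N_{DD}=w(S\triangle D)/w(S)$ for every $D\subseteq[m]$.*

*Proof.* Accretivity follows from $\Omega,\Gamma\succeq0$. The rank bound follows from
$$N=\begin{bmatrix}\alpha\Omega&-\Omega A_S\\ T&E/\alpha\end{bmatrix}\begin{bmatrix}\mathrm I&0\\0&A_{S^c}^T\end{bmatrix}. \tag{3}$$
Let $F=AA^T/\alpha$ and $P=\mathrm I_{S^c}+\mathrm I_SF$. Block multiplication gives $NP=\mathrm I_S+\mathrm I_{S^c}F$. With $S'=S\triangle D$, it follows that
$$(\mathrm I_{D^c}+\mathrm I_DN)P=\mathrm I_{S'^c}+\mathrm I_{S'}F.$$
Take determinants, using $\det(\mathrm I_{Y^c}+\mathrm I_YX)=\det X_{YY}$. ∎

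For a nonnegative vector $z$, write $N[z]=\mathrm{diag}(z)^{1/2}N\,\mathrm{diag}(z)^{1/2}$. This matrix is again accretive.

The eigenvalues of an accretive matrix $M$, and of its principal submatrices, have nonnegative real parts. Its principal minors are therefore nonnegative. Their sum is $Z(M)=\det(\mathrm I+M)\ge1$, so $\mathbb P[D]=\det M_{DD}/Z(M)$ is a probability distribution on subsets. Define the *exchange scores*
$$s_i(M)=\mathbb P[i\in D]=\big(M(\mathrm I+M)^{-1}\big)_{ii},\qquad s(M)=\sum_is_i(M).$$
The second expression for $s_i$ follows from Cramer's rule.

**Lemma 9.** *Let $M$ be accretive, with SVD $M=\sum_r\sigma_ru_rv_r^T$, and let $\varphi(x)=x^2/(1+x^2)$. Then:*

*(i) $s_i(M)\ge\frac12\sum_r\varphi(\sigma_r)v_r(i)^2$, and the same holds with $u_r$ in place of $v_r$;*

*(ii) $Z(M)\ge\prod_r\max\{\sigma_r,1\}$;*

*(iii) $s(M)\le\min\{\mathrm{rank}(M),\log Z(2M)\}$.*

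*Proof.* For (i), let $x=(\mathrm I+M)^{-1}e_i$. Then
$$s_i(M)=(x+Mx)^TMx\overset{(a)}{\ge}\|Mx\|^2=\|(\mathrm I+M)^{-1}Me_i\|^2\overset{(b)}{\ge}\tfrac12e_i^TM^T(\mathrm I+MM^T)^{-1}Me_i .$$
Here (a) is accretivity, and (b) follows from $(\mathrm I+M)(\mathrm I+M)^T\preceq2(\mathrm I+MM^T)$. This is the bound for $v_r$. The bound for $u_r$ follows because $s_i(M^T)=s_i(M)$.

Part (ii) follows from $(\mathrm I+M)^T(\mathrm I+M)\succeq \mathrm I+M^TM$.

For (iii), note that $s(M)=\mathbb E|D|$ and that $|D|\le\mathrm{rank}(M)$ almost surely. By Jensen's inequality, $2^{s(M)}\le\mathbb E\,2^{|D|}=Z(2M)/Z(M)\le Z(2M)$. ∎

From now on let $\ell=\lceil\log d\rceil$. The following inequality controls all exchanges at once.

**Lemma 10** (Multiscale Hadamard Inequality)**.** *Let $M\in\mathbb R^{m\times m}$ be accretive, and suppose that*
$$q_i\ge\frac1m+8\sum_{l=0}^{\ell}2^{-l}s_i(2^lM)+8\cdot2^{-\ell}s_i(mM)\qquad\text{for all }i. \tag{4}$$
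*Then $\det M_{DD}\le Z(M)\prod_{i\in D}q_i$ for every $D\subseteq[m]$.*

*Proof.* Every $\sigma\ge0$ satisfies
$$\min\{\sigma,1\}\le\frac1m+4\sum_{l=0}^{\ell}2^{-l}\varphi(2^l\sigma)+4\cdot2^{-\ell}\varphi(m\sigma). \tag{5}$$
If $\sigma\ge2^{-\ell}$, use the term with the least $l\ge0$ for which $2^l\sigma\ge1$. If $1/m\le\sigma<2^{-\ell}$, use the last term. Otherwise use the first.

Let $X$ and $Y$ have columns $\sqrt{\min\{\sigma_r,1\}}\,u_r$ and $\sqrt{\min\{\sigma_r,1\}}\,v_r$, respectively. Then $M=X\,\mathrm{diag}(\max\{\sigma_r,1\})\,Y^T$. By (5) and Lemma 9(i), the $i$th rows of $X$ and $Y$ have squared norms at most $q_i$. Hence
$$\det M_{DD}\overset{(a)}{\le}Z(M)\sum_{|R|=|D|}|\det X_{DR}|\,|\det Y_{DR}|\overset{(b)}{\le}Z(M)\sqrt{\det(X_DX_D^T)\det(Y_DY_D^T)}\overset{(c)}{\le}Z(M)\prod_{i\in D}q_i .$$
Step (a) uses Cauchy–Binet and Lemma 9(ii). Step (b) uses Cauchy–Schwarz and Cauchy–Binet. Step (c) is Hadamard's inequality. ∎

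Exchange scores can be computed without forming $N$, because they come from leverage scores.

**Lemma 11.** *Let $z>0$. Let $W$ be positive diagonal, with $W_{ii}^2=z_i$ for $i\notin S$ and $W_{ii}^2=1/z_i$ for $i\in S$. Let $H$ project onto the range of $B=\begin{bmatrix}WA\\ \sqrt\alpha\,\mathrm I\end{bmatrix}$. Then*
$$s_i(N[z])=\begin{cases}H_{ii}&i\notin S,\\1-H_{ii}&i\in S,\end{cases}\qquad Z(N[z])=\frac{\det(B^TB)}{\alpha^d\,w(S)\prod_{j\in S}W_{jj}^2}.$$

*Proof.* Let $K=WAA^TW/\alpha$. By Lemma 8, $\det N[z]_{DD}=\det K_{S'S'}/\det K_{SS}$, where $S'=S\triangle D$. Summing over $D$ and using $\det(\mathrm I+K)=\det(B^TB)/\alpha^d$ gives the formula for $Z$.

The same identity shows that if $D$ has the distribution attached to $N[z]$, then $S'$ has the distribution attached to $K$. Hence $\mathbb P[i\in S']=(K(\mathrm I+K)^{-1})_{ii}=H_{ii}$. ∎

## 4 Sampling for Row Exchanges

We next show that a large value of $Z$, obtained with small total weight, yields a good exchange.

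**Lemma 12** (Rounding)**.** *Given an accretive $n\times n$ matrix $Q$ and a vector $y>0$, one can find a set $D$ with*
$$\det Q_{DD}\ge Z(Q[y])\Big/\prod_i(1+y_i)$$
*deterministically in time $O(n^\omega)$. If $Q$ is given as a product with inner dimension $r$, time $O(nr^{\omega-1})$ suffices.*

*Proof.* Let $M=Q[y]$ and $H=M(\mathrm I+M)^{-1}$. Since $(H-\mathrm I_{D^c})(\mathrm I+M)=\mathrm I_DM-\mathrm I_{D^c}$,
$$|\det(H-\mathrm I_{D^c})|=\frac{\det Q_{DD}\prod_{i\in D}y_i}{Z(M)}. \tag{6}$$
Run Gaussian elimination on $H$ in the natural order. Let $h$ be the current diagonal entry when index $i$ is reached.

- If $h\ge y_i/(1+y_i)$, put $i$ in $D$ and use the pivot $h$.
- Otherwise subtract $1$ from this entry and use the pivot $h-1$. Its absolute value exceeds $1/(1+y_i)$.

Changing the entry $(i,i)$ does not affect earlier pivots, so the pivots multiply to $\det(H-\mathrm I_{D^c})$. Thus (6) is at least $\prod_{i\in D}y_i/\prod_i(1+y_i)$, as required.

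For the running time, make the decisions for the leading half recursively. Then form the Schur complement $H_{22}-H_{21}(H_{11}-\mathrm I_{D^c})^{-1}H_{12}$, where $\mathrm I_{D^c}$ is restricted to the leading block, and recurse on it. This costs $O(n^\omega)$.

Now suppose $M=XY^T$ with $r\le n$ columns. Then $H=XCY^T$ with $C=(\mathrm I+Y^TX)^{-1}$. Process the indices in blocks of size $r$. After one block, the Schur complement is $X_2C'Y_2^T$, where
$$C'=C-CY_1^T(H_{11}-\mathrm I_{D^c})^{-1}X_1C.$$
So each block costs $O(r^\omega)$. ∎

Row sampling makes this rounding fast for tall matrices. A spectral approximation alone could lose $\Theta(d)$ in $\ln Z$, which may be much more than $\ln Z$ itself. The second moments in (2) show that the loss is only a fraction of $\ln Z$.

**Lemma 13.** *Given $S,\alpha,\theta$ and $y>0$, in time $\tilde O(\mathrm{nnz}(A)+d^\omega)$ one can find a set $S'$, and compute its gain, such that with high probability*
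$$g_\theta(S,S')\ge\tfrac12\ln Z(N[y/\theta])-10\sum_iy_i-1 .$$

*Proof.* Use the notation of Lemma 11 with $z=y/\theta$, and write $Z=Z(N[z])$. Put
$$G=B^TB,\qquad G_0=\alpha \mathrm I+\sum_{j\in S}W_{jj}^2a_ja_j^T,\qquad b_i=W_{ii}G^{-1/2}a_i\quad(i\notin S).$$
Let $h=\sum_{i\notin S}\|b_i\|^2\le d$, and let $\mu_1,\dots,\mu_d\ge1$ be the eigenvalues of $G_0^{-1}G$. Then
$$h=\sum_r(1-1/\mu_r)\le\ln\frac{\det G}{\det G_0}\le\ln Z. \tag{7}$$
The last step uses Lemma 11 and $\det G_0=\alpha^d\det(\mathrm I+K_{SS})\ge\alpha^d\det K_{SS}$.

Estimate $\|b_i\|^2=H_{ii}$ by Lemma 7. For $i\notin S$, draw $\xi_i$ as in Section 2 with $\pi_i=\min\{1,\rho\tilde s_i\}$. Set $\xi_j=1$ for $j\in S$, and let $U=\{i:\xi_i>0\}$. By (2) and Markov's inequality, with probability at least $\frac12$ all five of the following hold:
$$\|X\|\le\tfrac12,\qquad\|X\|_F^2\le\tfrac h{10},\qquad(\mathrm{tr}X)^2\le\tfrac h{10},\qquad\sum_i\xi_iy_i\le10\sum_iy_i,\qquad|U|=O(\rho d).$$

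By continuity, the formula for $Z$ in Lemma 11 remains valid when some weights outside $S$ vanish. Write $\xi z$ for the entrywise product. Using $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$,
$$\ln\frac{Z(N[\xi z])}{Z}=\ln\det(\mathrm I+X)\ge-\sqrt{h/10}-h/10\ge-\frac h5-\frac14 .$$
By (7), $\ln Z(N[\xi z])\ge\frac12\ln Z-1$.

Form $Q=N_{UU}/\theta$ and apply Lemma 12 with the weights $\xi_iy_i$. This takes time $\tilde O(d^\omega)$. The output $D$ satisfies
$$\ln\det Q_{DD}\ge\ln Z(N[\xi z])-\sum_i\xi_iy_i.$$
By Lemma 8, the left side is $g_\theta(S,S\triangle D)$. Repeat the sampling $O(\log\frac m\delta)$ times, discard trials in which $U$ is too large, and keep the best set. ∎

## 5 Constructing the Sampling Weights

Let $\Lambda=2000(\ell+1)$. The following procedure either finds an exchange or reports "none".

**Procedure** $\mathrm{Improve}(S,\alpha,\theta,\gamma)$

1. Set $p_i=1/m$ for all $i$.
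2. Repeat $t=\lceil\log(17m)\rceil$ times:
   - (a) For each $\lambda\in\{2,4,\dots,2^{\ell+1}\}$, run Lemma 13 with $y=\lambda p/\Lambda$. If the result has $g_\theta(S,S')\ge\gamma$, return $S'$.
   - (b) Let $M=N[p/(\Lambda\theta)]$. Using Lemmas 7 and 11, compute the right side of (4) with estimates $\tilde s_i$ in place of the scores. Call the result $q_i$, and set $p\leftarrow q$.
3. Report "none".

**Lemma 14.** *Let $\theta,\gamma\ge1$. The procedure runs in time $\tilde O(\mathrm{nnz}(A)+d^\omega)$. With high probability, it either returns $S'$ with $g_\theta(S,S')\ge\gamma$, or reports "none" and*
$$g_{2\Lambda\theta}(S,S')\le9\gamma\qquad\text{for every }S'\subseteq[m].$$

*Proof.* There are $O(\log m\log d)$ calls to Lemmas 7 and 13, which gives the running time. Assume that all of them succeed and that the procedure reports "none".

*The weights stay small.* We show by induction that $\sum_ip_i\le500\gamma$. This holds initially. Suppose it holds at the start of a round. In step (a) we have $N[y/\theta]=\lambda M$, and no set was returned. Lemma 13 gives
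$$\ln Z(\lambda M)\le2\Big(\gamma+1+\frac{5000\lambda\gamma}{\Lambda}\Big)\le4\gamma+\frac{5\lambda\gamma}{\ell+1}. \tag{8}$$
By Lemma 9(iii) and $1/\ln2<\frac32$, it follows that $s(2^lM)\le6\gamma+15\cdot2^l\gamma/(\ell+1)$ for $0\le l\le\ell$. Therefore
$$\sum_{l=0}^\ell2^{-l}s(2^lM)\le27\gamma.$$
Also $s(mM)\le\mathrm{rank}(N)\le2d\le2^{\ell+1}$. At each scale, the estimates sum to at most twice the true total plus one. Hence
$$\sum_iq_i\le1+16\cdot27\gamma+32+16\le500\gamma,$$
which completes the induction.

*No exchange has large gain.* Taking $\lambda=2$ in (8) shows that $\ln Z(M)\le\ln Z(2M)\le9\gamma$ in every round. Fix any $D\subseteq[m]$. The estimates are upper bounds on the scores, so Lemma 10 applies and gives
$$\frac{\det N_{DD}}{(\Lambda\theta)^{|D|}}\le e^{9\gamma}\prod_{i\in D}\frac{q_i}{p_i}.$$
The left side is the same in all rounds, and the product of the right sides telescopes. The initial weights are $1/m$. The final weights are at most $17$, since each $\tilde s_i\le1$. Taking the geometric mean over the $t$ rounds,
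$$\frac{\det N_{DD}}{(\Lambda\theta)^{|D|}}\le e^{9\gamma}(17m)^{|D|/t}\le e^{9\gamma}2^{|D|}.$$
By Lemma 8, this is the claim. ∎

## 6 Selecting Exactly $k$ Rows

### 6.1 Balancing an Exchange

An exchange returned by Improve may add more rows than it removes, or fewer. We correct this by searching over $\alpha$.

**Lemma 15.** *Let $|S|=k$, $\mathrm{vol}(S)>0$, $\theta\ge1$ and $1\le\gamma\le m^{O(1)}$. In time $\tilde O(\mathrm{nnz}(A)+d^\omega)$, with high probability, one can do one of the following:*

- *find $S'$ of size $k$ with $g_\theta(S,S')\ge\gamma$;*
- *correctly report that $g_{16\Lambda\theta}(S,S')\le27\gamma$ for every $S'$ of size $k$.*

*Proof.* We may assume $k<m$. Let $I\subseteq S^c$ and $J\subseteq S$ have equal size, and let $S'=(S\setminus J)\cup I$. By Lemma 8 and the Schur complement formula,
$$\frac{\mathrm{vol}(S')^2}{\mathrm{vol}(S)^2}=\det\Omega_{JJ}\cdot\det\big(\Gamma_{II}+T_{IJ}(\Omega_{JJ})^{-1}T_{IJ}^T\big)\ge\max\big\{(\det T_{IJ})^2,\ \det\Omega_{JJ}\det\Gamma_{II}\big\}. \tag{9}$$

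*Testing one value of $\alpha$.* Call $\mathrm{Improve}(S,\alpha,8\theta,3\gamma)$. If it reports "none", we are done by Lemma 14. Otherwise it returns $S\triangle D$. Write $I=D\setminus S$ and $J=D\cap S$; both have size at most $d$. Define
$$Q_1=\frac{\alpha\Omega_{JJ}}{2\theta},\qquad Q_2=\frac{\Gamma_{II}}{2\theta\alpha},\qquad Q_3=\frac1{2\theta}\begin{bmatrix}0&-T_{IJ}^T\\T_{IJ}&0\end{bmatrix}.$$
With $R=T_{IJ}/(2\theta)$, we have
$$e^{3\gamma}4^{|D|}\le Z\Big(\frac{N_{DD}}{2\theta}\Big)=Z(Q_1)\det\big(\mathrm I+Q_2+R(\mathrm I+Q_1)^{-1}R^T\big)\le Z(Q_1)Z(Q_2)Z(Q_3).$$
The last step uses $Z(Q_3)=\det(\mathrm I+RR^T)$, and $\det(\mathrm I+X+Y)\le\det(\mathrm I+X)\det(\mathrm I+Y)$ for $X,Y\succeq0$.

Apply Lemma 12 to each $Q_r$ with all weights equal to $1$. The orders of the three matrices sum to $2|D|$, so the three minors found have product at least $e^{3\gamma}$. One of them is at least $e^\gamma$.

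If it is a minor of $Q_3$, then it equals $(\det T_{I'J'})^2/(2\theta)^{2|I'|}$ for some sets with $|I'|=|J'|$, and we are done by (9). Otherwise we have found a nonempty set of one of two types:
$$\text{type 1: }\ \det\Omega_{J'J'}\ge e^\gamma(2\theta/\alpha)^{|J'|};\qquad\quad\text{type 2: }\ \det\Gamma_{I'I'}\ge e^\gamma(2\theta\alpha)^{|I'|}.$$

*Searching over $\alpha$.* Let $a=\max_j\Omega_{jj}$. Multiply $E$ by $O(\log\frac m\delta)$ Gaussian vectors to estimate its row norms. This identifies an index $i$ for which $b:=\Gamma_{ii}$ is at least half the largest diagonal entry of $\Gamma$. If $ab\ge\theta^2e^\gamma$, then (9) gives a single exchange of gain at least $\gamma$.

Otherwise let $\alpha_r=4^r\theta/a$ for $0\le r\le\lceil\gamma\rceil$, so that $\alpha_{\lceil\gamma\rceil}\ge b/\theta$. By Hadamard's inequality, type 1 cannot occur at $\alpha_0$, and type 2 cannot occur at $\alpha_{\lceil\gamma\rceil}$. A binary search with $O(\log m)$ tests therefore either finishes early, or finds a set $I'$ of type 2 at some $\alpha$ together with a set $J'$ of type 1 at $4\alpha$.

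*Combining the two sets.* Let $n=\min\{|I'|,|J'|\}$. Compute an $LDL^T$ factorization of the matrix belonging to the larger set, and keep only the indices of its $n$ largest pivots. The corresponding principal minor is at least the product of these pivots. Their geometric mean is at least the geometric mean of all the pivots.

The smaller set is unchanged and keeps its factor $e^\gamma$. The resulting sets $I,J$ of size $n$ thus satisfy
$$\det\Omega_{JJ}\det\Gamma_{II}\ge e^\gamma\Big(\frac{2\theta}{4\alpha}\Big)^n(2\theta\alpha)^n=e^\gamma\theta^{2n}.$$
By (9), this exchange has gain at least $\gamma$. ∎

### 6.2 The Initial Rows

**Lemma 16.** *(i) Given $B\in\mathbb R^{n\times k}$ of rank $k$, one can find $k$ rows with $(\det B_S)^2\ge\det(B^TB)/(en^k)$ deterministically in time $O(nk^{\omega-1})$.*

*(ii) For $k\le\mathrm{rank}(A)$, in time $\tilde O(\mathrm{nnz}(A)+d^\omega)$ one can find $k$ rows such that, with high probability, $\mathrm{vol}(S)^2\ge m^{-ck}\max_{|S'|=k}\mathrm{vol}(S')^2$.*

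*Proof.* (i) Let $Q=3n^k\,\mathrm{tr}((B^TB)^{-1})\,BB^T$. Its $k$ nonzero eigenvalues are each at least $3n^k$. Let $P$ be their product. Lemma 12 with $y_i=1/n$ finds a principal minor that is at least $P/(en^k)$.

Minors of order above $k$ vanish. By interlacing, those of order below $k$ are at most $P/(3n^k)$. So the minor found has order $k$, and rescaling gives the claim.

(ii) Estimate the leverage scores of $A$ by Lemma 7. Keep row $i$ with probability $\pi_i=\min\{1,\rho(\tilde s_i+1/m)\}$, and rescale it by $\pi_i^{-1/2}\le\sqrt m$. By (2) and Markov's inequality, with probability at least $0.8$ the resulting matrix $\tilde A$ has $O(\rho d)$ rows and satisfies $\tilde A^T\tilde A\succeq\frac12A^TA$.

Let $R$ be a $d\times k$ standard Gaussian matrix, and apply (i) to $B=\tilde AR$. Let $V$ hold the top $k$ right singular vectors of $A$. Then
$$m^k\|R\|^{2k}\,\mathrm{vol}(S)^2\ge(\det B_S)^2\ge\frac{\det(V^TR)^2}{e\,(2m)^k}\prod_{i\le k}\sigma_i(A)^2 .$$
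The last product bounds the squared volume of every set of $k$ rows.

With probability at least $0.99$, we have $\|R\|^2\le100dk$. Also $\det(V^TR)^2$ is a product of $k$ chi-square variables, each of which is below $(100k)^{-2}$ with probability at most $1/(100k)$. The claim thus holds with probability above $\frac12$. Repeat $O(\log\frac m\delta)$ times and keep the largest volume. ∎

### 6.3 Proofs of the Main Theorems

The quantity $|S\triangle S'|$ satisfies the triangle inequality. For $\theta\ge1$ this gives
$$g_\theta(S,S'')\ge g_\theta(S,S')+g_\theta(S',S''). \tag{10}$$

*Proof.* (of Theorem 1) Let $\gamma_0=ck\ln m\ge1$, with $c$ from Lemma 16. For $0\le r\le L$, put
$$\gamma_r=\gamma_0^{1-r/L},\qquad\theta_r=(16\Lambda)^r.$$
We construct sets $S_r$ of size $k$ such that
$$g_{\theta_r}(S_r,S')\le27\gamma_r\qquad\text{for every }S'\text{ of size }k. \tag{11}$$
Lemma 16(ii) provides $S_0$. Given $S_r$, apply Lemma 15 repeatedly with parameters $\theta_r$ and $\gamma_{r+1}$, moving to the new set each time one is returned. When the second alternative occurs, the current set satisfies (11) with $r+1$ in place of $r$. Call it $S_{r+1}$.

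After $n$ moves in this stage, (10) shows that the current set $S$ has $g_{\theta_r}(S_r,S)\ge n\gamma_{r+1}$. By (11), $n\le27\gamma_0^{1/L}$. The total number of calls is therefore at most
$$L(27\gamma_0^{1/L}+1)=\tilde O(k^{1/L}).$$
A union bound over these calls gives failure probability at most $\delta$. We abort if this number of calls is exceeded.

Finally, $\gamma_L=1$, and $|S_L\triangle S'|=2|S'\setminus S_L|$ for sets of equal size. So (11) gives
$$\mathrm{vol}(S')\le e^{27/2}\,\theta_L^{|S'\setminus S_L|}\,\mathrm{vol}(S_L).$$
Hence $S_L$ is $f$-stable with $f=e^{27/2}(16\Lambda)^L\le(C\log d)^L$. ∎

*Proof.* (of Theorem 2) We remove each use of randomness.

- Obtain $S_0$ from Lemma 16(i) with $B=A$. By Cauchy–Binet, $\det(A^TA)$ bounds the squared volume of every set of $d$ rows.
- Compute all leverage scores and residual norms exactly.
- In place of Lemma 13, apply Lemma 12 directly to $N/\theta$ in the factored form (3). This gives the stronger bound $g_\theta\ge\ln Z(N[y/\theta])-\sum_iy_i$.

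Each of these operations costs $O(md^{\omega-1})$. The proof of Theorem 1 then gives the first statement.

For the second, run a single stage from $S_0$ with $\theta=1$ and $\gamma=d^{(\omega-1)/2}$. It makes at most $\gamma_0/\gamma+1$ calls, at total cost $\tilde O(md^{(\omega+1)/2})$. It ends at a set $S$ with $g_{16\Lambda}(S,S')\le27\gamma$ for all $S'$ of size $d$.

Now compute $T$, and make single exchanges while some $|T_{ij}|>32\Lambda$. Each is a rank-one update costing $O(md)$, and each has gain at least $\ln4$ under the penalty $16\Lambda$. By (10), there are $O(\gamma)$ of them. ∎

## 7 Rank-Revealing Factorizations

*Proof.* (of Corollary 3) An $f$-stable set satisfies (1), so $\|T\|_{\max}\le f$. Theorem 3.2 of Gu and Eisenstat (1996), applied to $A^T$, states that (1) implies the two singular value bounds. If $k=\mathrm{rank}(A)$, then $E=0$. ∎

*Proof.* (of Corollary 4) Krahmer and Ward (2011) show that a randomized Hadamard map into $r=O(\log(n/\delta)\,\mathrm{polylog}(d/\delta))$ dimensions preserves the lengths of $n$ given vectors, to any fixed relative accuracy, with probability at least $1-\delta/2$. It can be applied in time $O(d\log d)$ per vector.

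Apply this to constant-accuracy nets of the unit spheres of all spans of at most $2k$ rows. Here $n\le(Cm)^{2k}$, so $r=\tilde O(k)$, and lengths in each such span change by a factor in $[\frac12,2]$. If $r\ge d$, use Theorem 1 directly. Otherwise project all rows in time $\tilde O(md)$, and apply Theorem 1 to the resulting $m\times r$ matrix.

Let $|S'\setminus S|=j$. Each of $\mathrm{vol}(S)/\mathrm{vol}(S\cap S')$ and $\mathrm{vol}(S')/\mathrm{vol}(S\cap S')$ is a product of $j$ distances from a row to a span of other rows. The projection changes each distance by a factor in $[\frac12,2]$. A set that is $f$-stable after projection is therefore $4f$-stable for $A$. ∎

*Proof.* (of Corollary 5) We use the augmentation of Schork and Gondzio (2020). Apply Theorem 1 or Theorem 2, with $k=d$, to $\begin{bmatrix}A\\ \beta \mathrm I\end{bmatrix}$. The basis found consists of some rows $I$ of $A$ and the rows $\beta e_j^T$ for $j\notin J$, where $|I|=|J|$ and $A_{IJ}$ is invertible. The coefficient matrix of the remaining rows is
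$$T=\begin{bmatrix}A_{I^cJ}A_{IJ}^{-1}&\beta^{-1}(A_{I^cJ^c}-A_{I^cJ}A_{IJ}^{-1}A_{IJ^c})\\ \beta A_{IJ}^{-1}&-A_{IJ}^{-1}A_{IJ^c}\end{bmatrix},$$
and $\|T\|_{\max}\le f$ by (1). ∎

**Remarks.** The operation counts do not depend on the condition number of $A$. They are stated for exact arithmetic; we have not analyzed rounding errors or optimized constants. Two questions remain open. One is whether a constant $f$ can be reached polynomially faster than $md^2$. The other is whether a polylogarithmic $f$ can be reached with only polylogarithmic overhead.

## References

- Avron, H. and Boutsidis, C. (2013). Faster subset selection for matrices and applications. *SIAM J. Matrix Anal. Appl.* 34.
- Awerbuch, B. and Kleinberg, R. (2008). Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.* 74.
- Clarkson, K. and Woodruff, D. (2013). Low rank approximation and regression in input sparsity time. *STOC*.
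- Cohen, M., Lee, Y. T., Musco, C., Musco, C., Peng, R. and Sidford, A. (2015). Uniform sampling for matrix approximation. *ITCS*.
- Cohen, M., Cousins, B., Lee, Y. T. and Yang, X. (2019). A near-optimal algorithm for approximating the John ellipsoid. *COLT*.
- Damle, A. (2026). Computing strong rank-revealing factorizations for matrices with orthonormal rows. arXiv:2607.13532.
- Demmel, J., Dumitriu, I. and Holtz, O. (2007). Fast linear algebra is stable. *Numer. Math.* 108.
- Drineas, P., Magdon-Ismail, M., Mahoney, M. and Woodruff, D. (2012). Fast approximation of matrix coherence and statistical leverage. *JMLR* 13.
- Goreinov, S., Oseledets, I., Savostyanov, D., Tyrtyshnikov, E. and Zamarashkin, N. (2010). How to find a good submatrix. In *Matrix Methods: Theory, Algorithms and Applications*.
- Grigori, L. and Xue, Z. (2025). Randomized strong rank-revealing QR for column subset selection and low-rank matrix approximation. Preprint.
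- Gu, M. and Eisenstat, S. (1996). Efficient algorithms for computing a strong rank-revealing QR factorization. *SIAM J. Sci. Comput.* 17.
- Ibarra, O., Moran, S. and Hui, R. (1982). A generalization of the fast LUP matrix decomposition algorithm and applications. *J. Algorithms* 3.
- Knuth, D. (1985). Semi-optimal bases for linear dependencies. *Linear Multilinear Algebra* 17.
- Krahmer, F. and Ward, R. (2011). New and improved Johnson–Lindenstrauss embeddings via the restricted isometry property. *SIAM J. Math. Anal.* 43.
- Liberty, E., Woolfe, F., Martinsson, P.-G., Rokhlin, V. and Tygert, M. (2007). Randomized algorithms for the low-rank approximation of matrices. *PNAS* 104.
- Magdon-Ismail, M. (2010). Row sampling for matrix algorithms via a non-commutative Bernstein bound. arXiv preprint.
- Matoušek, J., Nikolov, A. and Talwar, K. (2020). Factorization norms and hereditary discrepancy. *IMRN*.
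- Nelson, J. and Nguyen, H. (2013). OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. *FOCS*.
- OpenAI (2026). An upper bound of 9/4 for the matrix multiplication exponent. Preprint. See also the exposition of Amanov, van den Berg and Zuiddam, arXiv:2610.30054.
- Poulson, J. (2020). High-performance sampling of generic determinantal point processes. *Phil. Trans. R. Soc. A* 378.
- Schork, L. and Gondzio, J. (2020). Rank revealing Gaussian elimination by the maximum volume concept. *Linear Algebra Appl.* 592.
- Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
- Tsatsomeros, M. (2000). Principal pivot transforms: properties and applications. *Linear Algebra Appl.* 307.
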